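\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\NP}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\ord}{\operatorname{ord}}

\title{The Dynamical Sen Theorem for Arbitrary Branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sing proposed that the fields along a branch of iterated preimages of a polynomial $P\equiv x^q$ are, up to a linear change of index, fixed fields of higher ramification groups, and proved this for tamely ramification-stable branches. We decide the question for all branches. The literal analogue of Sen's theorem always holds, with the Gauss valuation of $P'$ as its slope. The exact coincidence holds if and only if $P$ satisfies an explicit inequality, which does not involve the branch. Over a given field it holds for every $P$ if and only if the absolute ramification index is at most $p-1$. For an arbitrary rational map of good reduction, we determine which infinite branch extensions are arithmetically profinite, and prove the analogue of Sen's theorem for all of them.
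\end{abstract}

\section{Introduction}

Let $K$ be a $p$-adic field with absolute ramification index $e$. When the Galois group $G$ of a totally ramified extension of $K$ is a $p$-adic Lie group, Sen's theorem~\cite{Sen} compares a Lie filtration $G(n)$ with the upper ramification filtration: there is a constant $c$ with $G^{ne+c}\subseteq G(n)\subseteq G^{ne-c}$.

Sing~\cite{Sing} proposed a dynamical counterpart. Take a monic polynomial $P\in\OK[x]$ of degree $q=p^r$ that fixes $0$ and reduces to $x^q$. A \emph{branch} is a sequence with $P(\alpha_n)=\alpha_{n-1}$. It gives fields $K_n=K(\alpha_n)$ with union $K_\infty$. Write $K_\infty[\nu]$ for the subfield of $K_\infty$ fixed by the $\nu$th upper ramification group. If all these fields are finite over $K$, then $K_\infty/K$ is \emph{arithmetically profinite} (APF). In that case the distinct fields $K_\infty[\nu]$, $\nu>0$, are the \emph{elementary subfields} $K_\infty^{(1)}\subset K_\infty^{(2)}\subset\cdots$.

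Sing's main theorem says that $K_\infty/K$ is APF and $K_n=K_\infty^{((V-1)n+1)}$ for a constant $V$, provided that $v(\alpha_0)\ne0$, the branch is started high enough, and two further hypotheses hold. The first is tameness: $p$ must not divide the eventual normalized valuation $d$ of $\alpha_n$ in $K_n$. The second is an inequality between slopes of Newton polygons. Sing verified it for polynomials that have degree $p$ or are post-critically bounded, and considered its failure unlikely in general.

We show that the first hypothesis can always be removed, and that the second is necessary and can fail. Neither is needed for the literal analogue of Sen's theorem.

We work with \emph{Frobenius series} of degree $q$: power series $P\in\OK[[x]]$ whose reduction is $g(x^q)$ for a series $g$ of order one. Branches are taken in the open unit disc. This contains Sing's setting, since a branch of negative valuation for one of the polynomials above gives the branch $(1/\alpha_n)$ for the Frobenius series $1/P(1/x)$. The valuation $v$ is normalized on $K$.

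\begin{theorem}\label{ThmSen}
Let $P$ be a Frobenius series, and let $M$ be the least valuation of a coefficient of $P'$. For every nonconstant branch, $K_\infty/K$ is strictly APF, and there is a constant $c$ such that
\begin{equation}\label{sen}
K_\infty[nM-c]\subseteq K_n\subseteq K_\infty[nM+c]\qquad\text{for all }n\ge0.
\end{equation}
\end{theorem}

To state the exact result, put $P^{[i]}=P^{(i)}/i!$. For $1\le i\le q$, let $M_i$ be the least valuation of a coefficient of $P^{[i]}$, and let $E_i$ be the lowest degree in which it occurs. Let $\NP(\varepsilon)$ be the lower convex hull of the points $(i,M_i+E_i\varepsilon)$. For small $\varepsilon>0$ it has a fixed number $V$ of vertices, and its slopes are affine in $\varepsilon$. Write the steepest slope as $-(a^++b^+\varepsilon)$ and the shallowest as $-(a^-+b^-\varepsilon)$. Consider the condition
\begin{equation}\tag{S}
a^+<qa^-,\qquad\text{or}\qquad a^+=qa^-\ \text{ and }\ b^+<b^-.
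\end{equation}
It depends only on the valuations of the coefficients of $P$, and is unaffected by a finite extension of $K$.

\begin{theorem}\label{ThmExact}
Take any nonconstant branch for a Frobenius series $P$.
\begin{enumerate}[(a)]
\item If $P$ satisfies \textup{(S)}, there is an integer $m_0$ such that
$$K_n=K_\infty^{((V-1)n+m_0)}\qquad\text{for all large }n.$$
Over the ground field $K_N$, with $N$ large, one has $K_n=K_\infty^{((V-1)(n-N)+1)}$ for all $n\ge N$.
\item If $P$ does not satisfy \textup{(S)}, only finitely many of the $K_n$ are elementary subfields.
\end{enumerate}
\end{theorem}

Both cases occur, and there is a sharp threshold.

\begin{theorem}\label{ThmThreshold}
Let $\pi$ be a uniformizer of $K$.
\begin{enumerate}[(a)]
\item A Frobenius series $\sum c_jx^j$ satisfies $a^+<qa^-$ if $q=p$, or if $v(c_j)\ge v(p)/(p-1)$ whenever $q\nmid j$.
\item If $1\le m<v(p)/(p-1)$, then $x^q+\pi^mx^p$ has $a^+>qa^-$ for all large $q$. For $m=1$ one may take $q=p^3$.
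\end{enumerate}
Consequently Sing's proposal holds for all polynomials and branches in its setting over $K$ if and only if $v(p)\le p-1$.
\end{theorem}

Our method allows the series to change at each step. This lets us treat base points of valuation zero, and indeed every branch of every rational map of good reduction. For such a map $f$, let $q\ge1$ be the inseparable degree of its reduction $\bar f$. When $q>1$, define $a^\pm$ as above, with $M_i$ the Gauss valuation of $f^{[i]}$.

\begin{theorem}\label{ThmRational}
Let $f\in K(x)$ have good reduction and degree at least two. Let $(\alpha_n)$ be a branch in $\mathbb P^1(\bar K)$ such that $K_\infty/K$ is infinite. The following are equivalent.
\begin{enumerate}[(i)]
\item $K_\infty/K$ is APF.
\item The inclusions \eqref{sen} hold for some $M>0$ and some $c$.
\item The reductions $\bar\alpha_n$ generate a finite extension of the residue field of $K$, and $\bar f$ has local degree $q$ at $\bar\alpha_n$ for all large $n$.
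\end{enumerate}
In this case $q>1$, the extension is strictly APF, and one may take $M$ to be the Gauss valuation of $f'$. All but finitely many $K_n$ are elementary subfields if $a^+<qa^-$, which is automatic when $v(p)\le p-1$ or $q=p$. Only finitely many are if $a^+>qa^-$.
\end{theorem}

The main difficulty is to pass from the conjugates of $\alpha_n$, which a Newton polygon controls, to the conjugates of a uniformizer $\pi_n$ of $K_n$. Sing does this by taking a $d$th root of $\alpha_n$, and this is where $p\nmid d$ is needed. We differentiate $\alpha_n$ with respect to $\pi_n$ instead. In characteristic zero the valuation of this derivative is bounded, and a comparison of differents forces it to decay along the branch. Once it is small, it equals $\delta\, v(\pi_n)$ for a fixed integer $\delta$. This integer takes over the role of $d-1$ in Sing's formulas. The argument also bounds the level at which $d$ stabilizes, which was the ineffective step in~\cite{Sing}.

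\subsection{Prior work.}
The closest work is~\cite{Sing}. The limiting Newton polygon with its error terms is due to Sing. So is the observation that, when $p\nmid d$, a slope inequality equivalent to (S) separates the ramification breaks of successive steps.

Branches based at a uniformizer were studied by Cais and Davis~\cite{CD} and by Berger~\cite{Berger}. Cais, Davis, and Lubin~\cite{CDL} proved that they give strictly APF extensions. Hamblen and Jones~\cite{HJ} applied the criterion of~\cite{CDL} to rational maps having an iterate with reduction $cx^{p^r}$, for special base points constructed from uniformizers. For arbitrary integral base points, Barcau and Pa\c{s}ol~\cite{BP} proved that a branch of a monic integral polynomial with inseparable reduction, over a finite extension of $\Q_p$, is either unramified or deeply ramified. Deep ramification is weaker than being infinite and APF, as their example with infinite residue extension shows. Anderson, Hamblen, Poonen, and Walton~\cite{AHPW} had earlier found iterated extensions with infinite wild ramification and bounded upper breaks. Theorem~\ref{ThmRational} identifies all the obstructions to the APF property under good reduction. We do not attempt a classification for maps of bad reduction.

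\subsection{Outline of the paper.}
Section 2 proves that every nontrivial branch stabilizes, and compares the conjugates of $\alpha_n$ and $\pi_n$. Section 3 computes the Hasse-Herbrand functions and proves Theorems~\ref{ThmSen}--\ref{ThmThreshold}. Section 4 treats rational maps and the action on the full preimage tree, and ends with effectivity and two examples.

\subsection{Notation.}
\begin{itemize}
\item[--] $K$ is a complete discretely valued field of characteristic zero, whose residue field $k$ is perfect of characteristic $p$.
\item[--] $\pi$ is a uniformizer of $K$, and $v$ is the valuation on $\bar K$ with $v(\pi)=1$. For $L/K$ finite, $v_L$ is the multiple of $v$ normalized on $L$.
\item[--] $K_0$ is any finite extension of $K$ containing $\alpha_0$, and $K_n=K_0(\alpha_n)$. In~\cite{Sing}, $K_0=K$.
\item[--] $e_n$ is the ramification index of $K_n/K$, $\pi_n$ is a uniformizer of $K_n$, and $d_n=e_nv(\alpha_n)$.
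\item[--] $\Delta_n$ is the value of $v$ on the different of $K_n/K$.
\item[--] $\Sigma_n$ is the set of $K_{n-1}$-embeddings $K_n\to\bar K$ other than the inclusion.
\item[--] $\Gamma_L$ is the absolute Galois group of $L$, and $\Gamma_L^\nu$, for $\nu>0$, is its upper ramification filtration. As in~\cite{Sing,CDL}, we use Lubin's numbering~\cite{Lubin}, in which the index $\nu$ corresponds to the index $\nu-1$ of~\cite{Serre}.
\item[--] $L[\nu]$ is the set of elements of $L$ fixed by $\Gamma_K^\nu$. We put $L[\nu]=K$ for $\nu\le0$.
\item[--] $\phi_n$ and $\Phi_n$ are the Hasse-Herbrand functions of $K_n/K_{n-1}$ and $K_n/K$. We refer to a vertex of such a function by its $x$-coordinate.
\end{itemize}

\section{Preliminaries}

In this section $P_1,P_2,\dots$ are Frobenius series over $K$ of the same degree $q=p^r>1$, with reductions $g_n(x^q)$. The sequence $(\alpha_n)$ satisfies $v(\alpha_n)>0$ and $P_n(\alpha_n)=\alpha_{n-1}$. We call it \emph{nontrivial} if $v(\alpha_n)<1$ for some $n$. By Weierstrass preparation, $[K_n:K_{n-1}]\le q$. We call step $n$ \emph{full} if $e_n=qe_{n-1}$. In that case $K_n/K_{n-1}$ is totally ramified of degree $q$.

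\begin{lemma}\label{LemBasic}
\begin{enumerate}[(a)]
\item If $v(\alpha_n)\ge1$ for all $n$, then every $\alpha_n$ lies in $K$. If in addition all the $P_n$ are equal, then the branch is constant.
\item If $v(\alpha_{n-1})<1$, then $v(\alpha_n)=v(\alpha_{n-1})/q$.
\item If $\sigma\in\Gamma_K$ fixes $\alpha_{n-m}$, then $v(\sigma\alpha_n-\alpha_n)\ge q^{-m}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The linear coefficient of $P_n$ is divisible by $\pi$. So $v(P_n(x)-P_n(y))\ge v(x-y)+1$ whenever $v(x),v(y)\ge1$. Applying this repeatedly, starting at an arbitrarily high level, shows that there is at most one branch with all valuations at least $1$. That branch is fixed by $\Gamma_K$, and by the shift if the $P_n$ are equal. This proves (a).

For $x,y$ of positive valuation, $P_n(x)-P_n(y)$ is congruent modulo $\pi$ to a unit times $(x-y)^q$. Taking $y=0$ gives (b), and induction on $m$ gives (c).
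\end{proof}

Let $k_n$ be the residue field of $K_n$. Sending $T$ to $\pi_n$ identifies $\OO_{K_n}/\pi$ with $k_n[T]/(T^{e_n})$. The derivative of an element of this ring is well defined modulo $T^{e_n-1}$, and a change of uniformizer multiplies it by a unit.

\begin{definition}
Let $\delta_n$ be the order in $T$ of the derivative of $\alpha_n\bmod\pi$, with $\delta_n=e_n-1$ if this derivative is zero. Level $n$ is \emph{stable} if
$$2q(\delta_n+1)\le e_n.$$
\end{definition}

At a stable level $v(\alpha_n)<1$. Moreover $\delta_n=d_n-1$ there if $p\nmid d_n$, and $\delta_n\ge d_n$ if $p\mid d_n$.

The numbers $e_n,d_n,\delta_n$ do not change when $K$ is replaced by the completion of its maximal unramified extension. Neither does the set $\Sigma_n$ at a full step. So for the next three lemmas \emph{we assume that $k$ is algebraically closed}.

\begin{lemma}\label{LemPersist}
If level $n-1$ is stable, then step $n$ is full and $\delta_n=\delta_{n-1}$. In particular level $n$ is stable.
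\end{lemma}
\begin{proof}
Put $e=e_{n-1}$, $\delta=\delta_{n-1}$ and $t=[K_n:K_{n-1}]$. Stability gives $e>(r+1)\delta+1$. In $\OO_{K_n}/\pi=k[[U]]/(U^{et})$, represent $\alpha_n$ by a series $y$, and $\pi_{n-1}$ by a series $w_0$ of order $t$. Let $H_0$ be the composite of $g_n^{-1}$ with a series expressing $\alpha_{n-1}\bmod\pi$ in terms of $\pi_{n-1}$. Then $\ord H_0'=\delta$ and $y^q\equiv H_0(w_0)\bmod U^{et}$. Let $H_j$ be obtained from $H_0$ by taking the $p^j$th root of each coefficient.

We claim that for $0\le j\le r$ the number $t_j=t/p^j$ is an integer, and that there is a series $w_j$ of order $t_j$ with
\begin{equation}\label{root}
y^{q/p^j}\equiv H_j(w_j)\pmod{U^{(e-j\delta)t_j}}.
\end{equation}
Suppose this holds for some $j<r$. The left side has derivative zero, and $H_j'(w_j)$ has order $\delta t_j$. Hence $w_j'\equiv0\bmod U^{\ell-1}$, where
$$\ell=(e-(j+1)\delta)t_j>t_j.$$
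So every exponent less than $\ell$ that occurs in $w_j$ is divisible by $p$. Thus $p\mid t_j$, and $w_j\equiv w_{j+1}^p\bmod U^\ell$ for a series $w_{j+1}$ of order $t_j/p$. Now $y^{q/p^j}\equiv H_{j+1}(w_{j+1})^p\bmod U^\ell$, and taking $p$th roots completes the induction.

For $j=r$ we obtain $q\mid t$. So $t=q$ and $w_r$ has order one. Differentiating \eqref{root} gives $y'\equiv H_r'(w_r)w_r'\bmod U^{e-r\delta-1}$. Since $\delta<e-r\delta-1$, it follows that $\ord y'=\delta$.
\end{proof}

It remains to reach a stable level. Write $\alpha_n=A_n(\pi_n)$ with $A_n\in\OK[T]$ of degree less than $e_n$, and put
$$\eta_n=v(A_n'(\pi_n)).$$
Then $\eta_n<1$ if and only if $\delta_n<e_n-1$, and in that case $\eta_n=\delta_n/e_n$.

Suppose that $v(\alpha_n)<1$. The first unit coefficient of $A_n$ is then in degree $d_n$. The nonzero terms of $A_n'(\pi_n)$ have distinct valuations modulo $\Z$, so
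\begin{equation}\label{etabound}
\eta_n\le v(d_n)+\frac{d_n-1}{e_n}<v(d_n)+1.
\end{equation}
This is the argument behind the classical upper bound for the different~\cite[III, \S6]{Serre}. It relies on $K$ having characteristic zero.

\begin{lemma}\label{LemDecay}
Suppose that $v(\alpha_{n-1})<1$, that step $n$ is full, and that $\eta_{n-1}<\Delta_{n-1}$. Then
\begin{equation}\label{decay}
\eta_{n-1}-\eta_n=\sum_{\sigma\in\Sigma_n}\bigl(v(\sigma\alpha_n-\alpha_n)-v(\sigma\pi_n-\pi_n)\bigr),
\end{equation}
and each of the $q-1$ summands is at least $\min\{\eta_n,1/(2q)\}$.
\end{lemma}
\begin{proof}
Write $\pi_{n-1}=Q(\pi_n)$ with $Q\in\OK[T]$. Since $e_{n-1}>1$, the reduction of $Q$ has order $q$. By Weierstrass preparation, $Q(T)-\pi_{n-1}$ and $P_n(T)-\alpha_{n-1}$ are unit power series times the minimal polynomials of $\pi_n$ and $\alpha_n$ over $K_{n-1}$. Hence
\begin{align*}
v(Q'(\pi_n))&=\sum_{\sigma\in\Sigma_n}v(\sigma\pi_n-\pi_n)=\Delta_n-\Delta_{n-1},\\
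v(P_n'(\alpha_n))&=\sum_{\sigma\in\Sigma_n}v(\sigma\alpha_n-\alpha_n).
\end{align*}
The series $P_n\circ A_n-A_{n-1}\circ Q$ vanishes at $\pi_n$. It is therefore divisible in $\OK[[T]]$ by the minimal polynomial of $\pi_n$ over $K$. Differentiating at $\pi_n$ gives
$$v\bigl(P_n'(\alpha_n)A_n'(\pi_n)-A_{n-1}'(\pi_{n-1})Q'(\pi_n)\bigr)\ge\Delta_n.$$
By hypothesis the second product has valuation less than $\Delta_n$. So the two products have the same valuation, which is \eqref{decay}.

Now put $t=v(\sigma\alpha_n-\alpha_n)$ and $s=v(\sigma\pi_n-\pi_n)$. Expanding $A_n$ at $\pi_n$ gives $t\ge\min\{\eta_n+s,2s\}$. Hence $t-s\ge\min\{\eta_n,t/2\}$, and $t\ge1/q$ by Lemma~\ref{LemBasic}(c).
\end{proof}

To apply Lemma~\ref{LemDecay} we need the different to grow. Its unboundedness for polynomials is the main result of~\cite{BP}. In our setting a pigeonhole argument gives a quantitative form.

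\begin{lemma}\label{LemGrowth}
Suppose that $v(\alpha_{n-m})<1$, that steps $n-m+1,\dots,n$ are full, and that $q^m>d_n$. Then $\Delta_n-\Delta_{n-m}\ge1/(q^md_n)$.
\end{lemma}
\begin{proof}
Write $A_n(T)-\alpha_n$ as a unit power series times $\prod_{i=1}^{d_n}(T-z_i)$. For each of the $q^m$ embeddings $\sigma$ of $K_n$ over $K_{n-m}$, Lemma~\ref{LemBasic}(c) gives
$$\sum_i v(\sigma\pi_n-z_i)=v(\sigma\alpha_n-\alpha_n)\ge q^{-m}.$$
So $v(\sigma\pi_n-z_i)\ge1/(q^md_n)$ for some $i$. Two distinct embeddings $\sigma,\tau$ must share the same $i$, and then $v(\sigma\pi_n-\tau\pi_n)\ge1/(q^md_n)$. This is one of the nonnegative terms in $\Delta_n-\Delta_{n-m}=\sum_{\sigma'\ne\tau}v(\sigma'\pi_n-\tau\pi_n)$.
\end{proof}

We now combine the lemmas. The field $k$ is again any perfect field.

\begin{proposition}\label{PropStable}
Every nontrivial branch has a stable level $N$. Put $d=d_N$ and $\delta=\delta_N$. For every $n>N$, step $n$ is full, $d_n=d$, $\delta_n=\delta$, and
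\begin{equation}\label{shift}
v(\sigma\pi_n-\pi_n)=v(\sigma\alpha_n-\alpha_n)-\frac{\delta}{e_n}\qquad(\sigma\in\Sigma_n).
\end{equation}
More precisely, suppose that $v(\alpha_{n_0})<1$. Put $D=d_{n_0}$, $J=\lfloor\log_pD\rfloor$ and $B=Jv(p)+1$, and let $m$ be least with $q^m>D$. Then one may take
\begin{equation}\label{Nbound}
N\le n_0+(J+1)(mq^mDB+4B+3).
\end{equation}
\end{proposition}
\begin{proof}
As noted above, we may assume that $k$ is algebraically closed. For $n>n_0$ we have $d_n=d_{n-1}[K_n:K_{n-1}]/q$. As in~\cite[Proposition 2.3]{Sing}, a full step preserves $d_n$, while any other step lowers both $d_n$ and its $p$-adic valuation. So at most $J$ steps after $n_0$ are not full. Also $\eta_n<B$ for all $n\ge n_0$, by \eqref{etabound}.

Within the range \eqref{Nbound} there is therefore a run of $mq^mDB+4B+2$ consecutive full steps after $n_0$. After the first $mq^mDB$ of them, $\Delta_n\ge B$ by Lemma~\ref{LemGrowth}. Lemma~\ref{LemDecay} then applies to each remaining step of the run, and gives
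$$\eta_n\le\max\left\{\frac{\eta_{n-1}}q,\ \eta_{n-1}-\frac14\right\}.$$
After $4B$ such steps $\eta_n\le1/2$, and after two more $\eta_n\le1/(4q)$. At this level $\eta_n=\delta_n/e_n$ and $e_n\ge q^3\ge4q$, so the level is stable.

Now let $N$ be any stable level and $n>N$. Lemma~\ref{LemPersist} shows that step $n$ is full and $\delta_n=\delta$, and hence also $d_n=d$. We have
$$\eta_{n-1}=\frac{\delta}{e_{n-1}}<\frac{e_{n-1}-1}{e_{n-1}}\le\Delta_{n-1},$$
so Lemma~\ref{LemDecay} applies. Since $\eta_n=\delta/e_n\le1/(2q)$, each of the $q-1$ summands in \eqref{decay} is at least $\eta_n$. Their sum is $(q-1)\eta_n$. So all of them equal $\eta_n$, which is \eqref{shift}.
\end{proof}

\begin{remark}
The proposition is false in characteristic $p$. Over $k((\pi))$, take $P=x^p+\pi^px$ and $\alpha_0=\pi^p$. Then $\alpha_n=y_n^p$, where $y_0=\pi$ and $y_n=(y_{n-1}-\alpha_n)/\pi\in K_n$. So no level is stable.
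\end{remark}

\section{Main Results}

We first recall the ramification theory of extensions that need not be Galois; see \cite[\S1]{Wintenberger}, \cite[\S2]{Lubin} and \cite[\S2]{CDL}. Let $F\subseteq L$ be finite over $K$, and let $\varpi$ be a uniformizer of $L$. Let $\sigma$ run over the $e(L/F)$ embeddings of $L$ that fix the maximal unramified subextension of $L/F$. The Hasse-Herbrand function is
$$\phi_{L/F}(x)=\frac1{e(L/F)}\sum_\sigma\min\{x,v_L(\sigma\varpi-\varpi)\}\qquad(x\ge0).$$
It is concave and increasing. It equals $x$ up to its first vertex, and is less than $x$ afterwards. From its last vertex on it equals $x/e(L/F)+v_F(\mathfrak D_{L/F})$, where $\mathfrak D_{L/F}$ is the different. We use three standard facts.
\begin{enumerate}
\item[(R1)] $\phi_{L/K}=\phi_{F/K}\circ\phi_{L/F}$.
\item[(R2)] $\Gamma_F^{\phi_{L/F}(x)}\cap\Gamma_L=\Gamma_L^x$.
\item[(R3)] The orbit of the inclusion $L\to\bar K$ under $\Gamma_F^{\phi_{L/F}(x)}$ consists of those $\sigma$ for which $v_L(\sigma\varpi-\varpi)\ge x$.
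\end{enumerate}
By (R3), the ramification index of $L[\phi_{L/K}(x)]$ over $K$ is the reciprocal of the left derivative of $\phi_{L/K}$ at $x$. So this field changes exactly when $x$ passes a vertex. An infinite APF extension $K_\infty/K$ has Hasse-Herbrand function $\Phi=\lim\Phi_n$. It is \emph{strictly} APF if $\liminf_{\nu\to\infty}\Phi^{-1}(\nu)/[K_\infty[\nu]:K]>0$.

\begin{lemma}\label{LemFixed}
Let $F\subsetneq L$ be finite over $K$, with $L/F$ totally ramified, and let $x>0$.
\begin{enumerate}[(a)]
\item $L[\phi_{L/K}(x)]=L$ if and only if $x$ exceeds the last vertex of $\phi_{L/K}$.
\item $L[\phi_{F/K}(x)]\subseteq F$ if and only if $x$ is at most the first vertex of $\phi_{L/F}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from (R3). The inclusion in (b) means that $\Gamma_F\subseteq\Gamma_K^{\phi_{F/K}(x)}\Gamma_L$. By (R2) this is equivalent to $\Gamma_F=\Gamma_F^x\Gamma_L$, that is, to $\Gamma_F^x$ acting transitively on the $F$-embeddings of $L$. Now apply (R3), using that $\phi_{L/F}$ fixes its first vertex.
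\end{proof}

The next proposition applies to any tower of finite extensions of $K$. It allows the breaks of different steps to overlap. Over finite extensions of $\Q_p$, its strict APF assertion is essentially the criterion of~\cite{CDL}.

\begin{proposition}\label{PropTower}
Suppose that $K_n/K_{n-1}$ is totally ramified of degree $q$ for large $n$. Let $s_n^-$ and $s_n^+$ be the least and greatest values of $v(\sigma\pi_n-\pi_n)$ for $\sigma\in\Sigma_n$. Assume that $s_n^\pm$ have finite positive limits $a^\pm$, and that $\Delta_n=nM+O(1)$ with $M>0$.
\begin{enumerate}[(a)]
\item $K_\infty/K$ is strictly APF, and \eqref{sen} holds for some $c$.
\item For large $n$, the field $K_n$ is an elementary subfield if and only if $s_n^+<qs_{n+1}^-$.
\end{enumerate}
\end{proposition}
\begin{proof}
Throughout, $n$ is large. The first and last vertices of $\phi_n$ are $x_n^\pm=e_ns_n^\pm$. The sequence $x_n^-$ is eventually increasing and tends to infinity. Thus for $m>n$ the first vertex of $\phi_{n+1}\circ\cdots\circ\phi_m$ is $x_{n+1}^-$. So $\Phi=\lim\Phi_m$ exists and agrees with $\Phi_n$ on $[0,x_{n+1}^-]$. By Lemma~\ref{LemFixed}(b),
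\begin{equation}\label{beta}
K_\infty[\nu]\subseteq K_n\iff\nu\le\beta_n:=\Phi_n(x_{n+1}^-).
\end{equation}

Next we locate the last vertex $e_nS_n$ of $\Phi_n$. Rescale $\phi_n$ by putting
$$\rho_n(s)=\frac{\phi_n(e_ns)}{e_{n-1}}=s+\sum_{\sigma\in\Sigma_n}\min\{s,v(\sigma\pi_n-\pi_n)\}.$$
With $\kappa=a^-/2$ we have $s_n^-\ge\kappa$, and so
\begin{equation}\label{push}
\rho_n(s)\ge s+\kappa\qquad\text{for }s\ge\kappa.
\end{equation}
The functions in $\Phi_n=\Phi_{n-1}\circ\phi_n$ are concave and increasing, so no vertices cancel in the composition. Therefore $S_n=\max\{s_n^+,\rho_n^{-1}(S_{n-1})\}$. If $S_n>s_n^+$, then \eqref{push} gives $S_{n-1}\ge S_n+\kappa$. This cannot happen for all large $n$. It also cannot happen when $S_{n-1}=s_{n-1}^+$, because $s_{n-1}^+-s_n^+\to0$. Hence $S_n=s_n^+$ for all large $n$. By Lemma~\ref{LemFixed}(a),
\begin{equation}\label{gamma}
K_n\subseteq K_\infty[\nu]\iff\nu>\gamma_n:=\Phi_n(x_n^+)=s_n^++\Delta_n.
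\end{equation}

Choose an integer $h$ with $h\kappa>a^+$. By \eqref{push}, we have $\rho_{n+1}\circ\cdots\circ\rho_{n+h}(qs_{n+h+1}^-)>s_n^+$. Equivalently,
\begin{equation}\label{gap}
\phi_{n+1}\circ\cdots\circ\phi_{n+h}(x_{n+h+1}^-)>x_n^+,\qquad\text{that is,}\qquad\beta_{n+h}>\gamma_n.
\end{equation}
Since $\gamma_n=nM+O(1)$, the relations \eqref{beta}, \eqref{gamma} and \eqref{gap} give \eqref{sen} for large $n$. Enlarging $c$ covers the remaining $n$. In particular $K_\infty/K$ is APF. For $\beta_{n-1}<\nu\le\beta_n$ we have $K_\infty[\nu]\subseteq K_n$ and $\Phi^{-1}(\nu)>x_n^-\ge\kappa e_n$, so the extension is strictly APF.

Finally, \eqref{beta} and \eqref{gamma} show that $K_n=K_\infty[\nu]$ for some $\nu$ exactly when $\gamma_n<\beta_n$. This is the inequality $x_n^+<x_{n+1}^-$, which proves (b).
\end{proof}

For the rest of this section, fix a Frobenius series $P$ and a nonconstant branch. The branch is nontrivial by Lemma~\ref{LemBasic}(a), so Proposition~\ref{PropStable} provides $d$ and $\delta$.

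We have $M_q=E_q=0$, and $1\le M_i<\infty$ for $i<q$. Whether one of the points $(i,M_i+E_i\varepsilon)$ lies below the line through two others is decided by the sign of an affine function of $\varepsilon$. So for small $\varepsilon>0$ the vertices of $\NP(\varepsilon)$ lie over fixed integers, as asserted in the introduction; compare~\cite[Proposition 2.6]{Sing}. Write its slopes as $-(a_j+b_j\varepsilon)$ for $1\le j\le V-1$. Letting $\varepsilon\to0$ gives
\begin{equation}\label{apm}
a^+=\max_{1<i\le q}\frac{M_1-M_i}{i-1},\qquad a^-=\min_{1\le i<q}\frac{M_i}{q-i}>0.
\end{equation}

\begin{proposition}\label{PropHH}
For all large $n$,
\begin{equation}\label{HH}
\phi_n(x)=\frac1q\min_{1\le i\le q}\bigl\{e_nM_i+dE_i+i(x+\delta)\bigr\}-\delta.
\end{equation}
This function has exactly $V-1$ vertices, namely the numbers $a_je_n+b_jd-\delta$. Moreover,
$$\Delta_n-\Delta_{n-1}=M_1+\frac{dE_1-(q-1)\delta}{e_n}.$$
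\end{proposition}
\begin{proof}
Once $E_iv(\alpha_n)<1$, we have $v(P^{[i]}(\alpha_n))=M_i+E_id/e_n$. So the Newton polygon of $P(\alpha_n+x)-\alpha_{n-1}$ over $[1,q]$ is $\NP(d/e_n)$. Its slopes, counted with multiplicity, are the numbers $-v(\sigma\alpha_n-\alpha_n)$ for $\sigma\in\Sigma_n$. In terms of the dual polygon, for $t\ge0$,
$$t+\sum_{\sigma\in\Sigma_n}\min\{t,v(\sigma\alpha_n-\alpha_n)\}=\min_{1\le i\le q}\{M_i+E_id/e_n+it\}.$$
Substituting $t=(x+\delta)/e_n$ and using \eqref{shift} gives \eqref{HH} and the list of vertices. Summing \eqref{shift} over $\Sigma_n$ gives the last formula.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{ThmSen} and~\ref{ThmExact}]
By Proposition~\ref{PropHH}, we have $s_n^\pm=a^\pm+(b^\pm d-\delta)/e_n$ and $\Delta_n=nM_1+O(1)$. So Proposition~\ref{PropTower}(a) proves Theorem~\ref{ThmSen}. The constant $\delta$ cancels in the difference
$$qs_{n+1}^--s_n^+=(qa^--a^+)+(b^--b^+)\frac d{e_n}.$$
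For large $n$ this is positive if and only if (S) holds. Proposition~\ref{PropTower}(b) now proves Theorem~\ref{ThmExact}(b).

Suppose that (S) holds and that $n$ is large. Then $K_n=K_\infty[\Phi(x)]$ exactly for $x$ in the nonempty interval $(x_n^+,x_{n+1}^-]$. On $(x_n^+,x_{n+2}^-)$ we have $\Phi=\Phi_n\circ\phi_{n+1}$, and $\Phi_n$ is affine beyond $x_n^+$. So the vertices of $\Phi$ in this range are the $V-1$ vertices of $\phi_{n+1}$. Hence the index of $K_{n+1}$ among the elementary subfields exceeds that of $K_n$ by $V-1$.

Over $K_N$, with $N$ large, the vertices of the Hasse-Herbrand function are those of $\phi_{N+1},\phi_{N+2},\dots$, in that order, and $K_N$ is the first elementary subfield. The same count then applies from $n=N$ on.
\end{proof}

Even when (S) fails, the ramification breaks follow a regular pattern, and the elementary subfields interleave linearly with the $K_n$.

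\begin{corollary}\label{CorPattern}
There is an integer $W$ with $1\le W\le V-1$ such that, up to finitely many terms, the vertices of $\Phi$ form $W$ disjoint sequences $(\lambda q^n+\mu)_n$, with $\lambda,\mu\in\Q$ and $\lambda>0$. For some constant $h'$ and all large $n$,
$$K_{n-h'}\subseteq K_\infty^{(Wn)}\subseteq K_{n+h'}.$$
\end{corollary}
\begin{proof}
Apart from finitely many, the vertices of $\Phi$ are obtained from a vertex $y=a_je_n+b_jd-\delta$ of some $\phi_n$, with $n$ large, by applying $\phi_{n+1}^{-1},\phi_{n+2}^{-1},\dots$ in turn. By \eqref{gap}, the result after $h$ steps is less than $x_{n+h+1}^-$, so the later maps fix it. By \eqref{HH}, that result is the maximum of a fixed finite set of affine functions of $q^n$ with rational coefficients. For each $j$ it therefore equals $\lambda_jq^n+\mu_j$ when $n$ is large. Here $\lambda_j>0$, because the result is at least $y$.

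Reindex each sequence so that $1\le\lambda_j<q$, and discard repeated pairs $(\lambda_j,\mu_j)$. The remaining $W$ sequences are eventually disjoint. So the $Wn$th vertex $z$ of $\Phi$ lies between two constant multiples of $q^n$. Hence $x_{n-\ell}^-\le z\le x_{n+\ell}^-$ for a constant $\ell$. Since $K_\infty^{(Wn)}=K_\infty[\Phi(z)]$, the inclusions follow from \eqref{beta}, \eqref{gamma} and \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmThreshold}]
The identity $iP^{[i]}=(P')^{[i-1]}$ gives $M_i+v(i)\ge M_1$. If $q=p$, this and \eqref{apm} give $a^+=a^-=M_1/(p-1)$, so $a^+<qa^-$. For any $q$ they give
$$a^+\le\max_{i>1}\frac{v(i)}{i-1}=\frac{v(p)}{p-1}.$$
Suppose that $v(c_j)\ge v(p)/(p-1)$ whenever $q\nmid j$. If $q\mid j$ and $0<i<q$, then $p$ divides $\binom ji$. Hence $M_i\ge v(p)/(p-1)$ for all $i<q$, and
$$qa^-\ge\frac q{q-1}\cdot\frac{v(p)}{p-1}>a^+.$$
This proves (a).

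For (b), let $P=x^q+\pi^mx^p$ with $q\ge p^2$. Then $M_1=m+v(p)$ and $M_p\le m$. By \eqref{apm},
$$a^+\ge\frac{v(p)}{p-1},\qquad qa^-\le\frac{mq}{q-p}.$$
Since $m<v(p)/(p-1)$, we get $a^+>qa^-$ for large $q$. If $m=1$, then $v(p)\ge p$, and $q=p^3$ gives $qa^-\le p^2/(p^2-1)<p/(p-1)\le a^+$.

If $v(p)\le p-1$, every Frobenius series satisfies the coefficient condition in (a). If $v(p)\ge p$, part (b) applies with $m=1$. The last assertion now follows from Theorem~\ref{ThmExact}.
\end{proof}

\begin{remark}
Part (a) covers both families treated in~\cite{Sing}, now with no condition on $d$. Indeed, if a monic $P\in\OK[x]$ of degree $q$ with $P(0)=0$ is post-critically bounded, then its critical points are integral. So $P'/q$ is integral, and both $P(x)$ and $1/P(1/x)$ are congruent to $x^q$ modulo $p$.
\end{remark}

\section{Applications and Effectivity}

\subsection{Rational maps of good reduction.}
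We reduce to Section 2 by choosing a coordinate on each residue disc that the branch visits. Translations of this kind are also used in~\cite{BP}.

\begin{proof}[Proof of Theorem~\ref{ThmRational}]
Clearly (ii) implies (i), and (i) implies that the residue extension is finite. So we may assume that the $\bar\alpha_n$ generate a finite extension of $k$. If some value occurs infinitely often in $(\bar\alpha_n)$, then this sequence is periodic. Otherwise it eventually leaves every finite set.

When $q>1$, the lower convex hull of the points $(i,M_i)$, $1\le i\le q$, is invariant under conjugation by an integral M\"obius transformation with unit determinant. To see this, take an integral $z$ outside finitely many residue classes, so that $v(f^{[i]}(z))=M_i$. The hull ends at $(q,0)$, and its slopes are the numbers $-v(z'-z)$, where $z'$ runs over the other solutions of $f(z')=f(z)$ in the residue class of $z$. Such transformations preserve these distances. In particular they preserve $M_1$ and $a^\pm$.

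After such a conjugation over a finite unramified extension $K'/K$, and after discarding finitely many terms, we may assume that every $\bar\alpha_n$ is a finite point rational over the residue field of $K'$. Choose lifts $u_n\in\OO_{K'}$, each depending only on $\bar\alpha_n$, and put
$$P_n(x)=f(u_n+x)-u_{n-1}\in\OO_{K'}[[x]].$$
Then $(\alpha_n-u_n)$ is a branch for $(P_n)$. The reduction of $P_n$ is a series in $x^q$, whose order in $x$ is the local degree of $\bar f$ at $\bar\alpha_n$.

\emph{Case 1: the local degree is $q$ for all large $n$.} Then $[K'K_n:K'K_{n-1}]\le q$ for large $n$. Since $K_\infty/K$ is infinite, $q>1$, and the branch is nontrivial by Lemma~\ref{LemBasic}(a). So Proposition~\ref{PropStable} applies to the tower $K'K_n$. Its residue fields stabilize, hence so do those of the $K_n$. For large $n$, it follows that $K_n/K_{n-1}$ is totally ramified of degree $q$ and satisfies \eqref{shift}.

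For $1\le i\le q$, the function $\pi^{-M_i}f^{[i]}$ has an integral expansion at each $u_n$. Its reduction is a nonzero rational function, which vanishes to bounded order at the points $\bar\alpha_n$. Thus $P_n$ has the same numbers $M_i$ as $f$, and
$$v(f^{[i]}(\alpha_n))=M_i+O(q^{-n}).$$
As in Proposition~\ref{PropHH}, the Newton polygon and \eqref{shift} give $s_n^\pm\to a^\pm>0$ and $\Delta_n=nM_1+O(1)$. Proposition~\ref{PropTower} now gives (ii) with $M=M_1$, strictness, and the assertions for $a^+\ne qa^-$. Theorem~\ref{ThmThreshold}(a), applied to $P_n$, gives $a^+<qa^-$ when $v(p)\le p-1$ or $q=p$.

\emph{Case 2: the local degree exceeds $q$ infinitely often.} We show that (i) fails. Only finitely many points have local degree greater than $q$, so $(\bar\alpha_n)$ is periodic, say of period $\ell$. Put
$$F=P_1\circ\cdots\circ P_\ell,\qquad\xi_n=\alpha_{n\ell}-u_0,\qquad L_n=K'K_{n\ell}.$$
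The reduction of $F$ is $G(x^Q)$, where $Q=q^\ell$ and $G'\ne0$, and its order $R$ exceeds $Q$. In particular the linear coefficient of $F$ is divisible by $\pi$. The proof of Lemma~\ref{LemBasic}(a) then shows that $v(\xi_n)<1$ for some $n$.

From there on $v(\xi_n)=v(\xi_{n-1})/R$ and $[L_n:L_{n-1}]\le R$. So the positive integers $v_{L_n}(\xi_n)$ are nonincreasing, and eventually equal some $d$. For large $n$, the extension $L_n/L_{n-1}$ is therefore totally ramified of degree $R$, and
$$F(\xi_n+x)-\xi_{n-1}=(\text{unit})\cdot\prod_\sigma\bigl(x-(\sigma\xi_n-\xi_n)\bigr),$$
where $\sigma$ runs over the $L_{n-1}$-embeddings of $L_n$.

The reduction of $F^{[Q]}$ is $G'(x^Q)$, which has some finite order $C$. So for large $n$ the coefficient of $x^Q$ above has valuation $Cv(\xi_n)$. Since $Q<R$, some $\sigma$ satisfies $v_{L_n}(\sigma\xi_n-\xi_n)\le Cd$. The same bound holds for a uniformizer of $L_n$ in place of $\xi_n$, because $\xi_n$ is a polynomial in that uniformizer over $\OO_{L_{n-1}}$. Thus the first vertex of $\phi_{L_n/L_{n-1}}$ is at most $Cd$.

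Take $\nu>Cd$. Since $\phi_{L_{n-1}/K}^{-1}(\nu)\ge\nu$, Lemma~\ref{LemFixed}(b) gives $L_n[\nu]\not\subseteq L_{n-1}$ for every large $n$. So $(K'K_\infty)[\nu]$ is infinite over $K$. As $K'K_\infty/K_\infty$ is finite, $K_\infty[\nu]$ is infinite as well.
\end{proof}

\subsection{The full preimage tree.}
Theorem~\ref{ThmSen} describes the orbits of the ramification groups on the whole tree, up to a bounded number of levels.

\begin{corollary}
Let $P$ be a Frobenius series, and let $\alpha_0\in\pi\OK$ satisfy $P(\alpha_0)\ne\alpha_0$. There is a constant $c$ such that the following hold for all large $n$.
\begin{enumerate}[(a)]
\item $\Gamma_K^{nM+c}$ fixes every $n$th preimage of $\alpha_0$ in the open unit disc.
\item Any two branches over $\alpha_0$ that agree at level $n$ are conjugate under $\Gamma_K^{nM-c}$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $K_0=K$. Every branch over $\alpha_0$ is nonconstant, so it becomes stable and stays stable. By K\"onig's lemma there is a level $N$ at which all branches are stable. All later steps are full, so for $n\ge N$ the group $\Gamma_{K_n}$ is transitive on the branches through $\alpha_n$. In particular there are finitely many $\Gamma_K$-orbits of branches, and one constant $c$ works in \eqref{sen} for all of them. The second inclusion in \eqref{sen} gives (a). The first says that $\Gamma_{K_n}\subseteq\Gamma_K^{nM-c}\Gamma_{K_\infty}$, which gives (b).
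\end{proof}

\subsection{Effectivity and sample calculations.}
To find $d$ and $\delta$, compute $e_n$ and $\delta_n$ until $2q(\delta_n+1)\le e_n$. Then $d=d_n$ and $\delta=\delta_n$. The number of levels needed is bounded by \eqref{Nbound}. If $P(0)=0$ and $\alpha_0\ne0$, the proof of Lemma~\ref{LemBasic} shows that one may take $n_0\le v(\alpha_0)$, and then $D<e_0q^{n_0}$. So the bound depends only on $q$, $v(p)$, $e_0$ and $v(\alpha_0)$. Testing (S) requires no information about the branch.

\subsubsection{A branch with $p\mid d$.}
Take $K=\Q_p$ and $P=x^p$. Choose $j>p$ prime to $p$, and an integer $e_0\ge2pj$. Let $K_0=\Q_p(\varpi)$ with $\varpi^{e_0}=p$, and let $\alpha_0=\varpi^p+\varpi^j$. Level $0$ is stable, with $d=p$ and $\delta=j-1$. Here $v(\sigma\alpha_n-\alpha_n)=1/(p-1)+p/e_n$ for $\sigma\in\Sigma_n$. By \eqref{shift}, the only vertex of $\phi_n$ is
$$\frac{e_0p^n}{p-1}+p+1-j.$$
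So the shift $\delta$ is not determined by $P$ and $d$. In particular, the correct Hasse-Herbrand function is not obtained by replacing $d$ with its prime-to-$p$ part, a possibility raised in~\cite[\S3]{Sing}.

\subsubsection{A tame branch for which the filtrations differ.}
Take $K=K_0=\Q_2(\sqrt2)$, $P=x^8+\sqrt2\,x^2$ and $\alpha_0=\sqrt2$. Every step is Eisenstein, so $d=1$, $\delta=0$ and $e_n=8^n$. The vertices of $\NP(\varepsilon)$ are $(1,3+\varepsilon)$, $(2,1)$ and $(8,0)$. For large $n$, the vertices of $\phi_n$ are therefore
$$x_n^-=\frac{8^n}6,\qquad x_n^+=2\cdot8^n+1.$$
Since $x_{n+1}^-<x_n^+$, only finitely many $K_n$ are elementary subfields, and this remains true after any finite extension of the ground field. Theorem~\ref{ThmSen} still gives $K_\infty[3n-c]\subseteq K_n\subseteq K_\infty[3n+c]$.

\end{document}
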